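\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[OT2,T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\bP}{\mathbf P}
\newcommand{\hE}{\widehat E}
\newcommand{\hU}{\widehat U}
\newcommand{\hCH}{\widehat{\mathrm{CH}}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Br}{Br}
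\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\coker}{coker}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\title[Artin--Tate and Birch--Swinnerton-Dyer for singular fibrations]{The conjectures of Artin--Tate and Birch--Swinnerton-Dyer for singular fibrations over global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G40, 14G10, 14F22, 14H40}

\begin{document}

\begin{abstract}
We prove that the conjectures of Artin--Tate and Birch--Swinnerton-Dyer are equivalent for every flat proper model of a geometrically integral curve over a global field. The model and the curve may have arbitrary singularities. We also extend to all such curves Geisser's formula comparing the Brauer group with the Tate--Shafarevich group. Both results rest on a duality between Picard schemes and Chow groups, which implies that the Jacobian of a regular curve over a global field is self-dual even when it is not an Abelian variety.
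\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

Let $F$ be a global field. Let $S=\Spec\cO_F$ if $F$ is a number field; otherwise let $S$ be the smooth projective curve with function field $F$ and constant field $k=\mathbb F_q$. Let $\pi:X\to S$ be a flat proper morphism whose generic fiber $C$ is a geometrically integral curve. We assume nothing about the singularities of $X$ or of $C$. The Jacobian $J=\Pic^0_{C/F}$ is a smooth connected commutative group. Besides its Abelian part $A$, it may have toric and unipotent parts. Put
\[\Br_0(C)=\ker\Big(\Br(C)\to\prod_v\Br(C_v)\Big),\qquad C_v=C\times_FF_v .\]
This is $\Br(X)$ when $X$ is a smooth surface over $k$.

In \S\S\ref{ATsec}--\ref{BSDsec} we state the two conjectures in this generality. They are the usual ones for a smooth surface over $k$ and for an Abelian variety. For each, $Q$ denotes the absolute value of the leading coefficient divided by its predicted value. Our first main result is the following.

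\begin{theorem}\label{main}
The Artin--Tate conjecture for $X$, the Birch--Swinnerton-Dyer conjecture for $J$, and the Birch--Swinnerton-Dyer conjecture for $A$ are equivalent.

More precisely, if one of $\Br_0(C)$, $\Sha(J)$, $\Sha(A)$ is finite, then all three are, and the pairings in the conjectures are non-degenerate. If moreover $L(A,s)$ continues meromorphically to $s=1$, then the three assertions on orders of vanishing are equivalent and $Q(X)^{-1}=Q(J)=Q(A)$.
\end{theorem}

Our second main result compares the orders of $\Br_0(C)$ and $\Sha(J)$. On a singular curve, line bundles and zero-cycles give different invariants. Write $\bP=\Pic_{C/F}$. Let $\delta$, $\delta'$ and $\delta^\vee$ be the least positive degrees of a line bundle on $C$, an element of $\bP(F)$ and a zero-cycle on $C$. Define $\delta_v,\delta'_v,\delta_v^\vee$ likewise for $C_v$. The Chow group $A_0(C)$ of zero-cycles of degree zero embeds in $\Ext^1(J,\Gm)$ by \eqref{dualseq} below. Put
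\[\alpha=[J(F):\Pic^0(C)],\qquad \alpha^\vee=[\Ext^1(J,\Gm):A_0(C)].\]

\begin{theorem}\label{order}
The group $\Br_0(C)$ is finite if and only if $\Sha(J)$ is finite, and then
\begin{equation}\label{ordereq}
[\Br_0(C)]\cdot\alpha\,\alpha^\vee\cdot\delta\,\delta^\vee=[\Sha(J)]\cdot\prod_v\delta'_v\,\delta_v^\vee .
\end{equation}
\end{theorem}

The geometric input to both theorems is a duality statement. Let $U(C)$ be the group of $f\in F(C)^\times$ whose divisor, as a cycle on $C$, is zero.

\begin{theorem}\label{dual}
Let $C$ be a proper geometrically integral curve over any field $F$ that has characteristic zero, or has characteristic $p$ and $[F:F^p]\le p$. There are canonical isomorphisms
\[U(C)\cong\Hom(\bP,\Gm),\qquad A_0(C)\cong\Ext^1(\bP,\Gm).\]
If $C$ is regular, then $J(F)\cong\Ext^1(J,\Gm)$.
\end{theorem}

For smooth surfaces, it follows that both main results of \cite{LRS} hold in their original form for every fibration, for instance a quasi-elliptic one.

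\begin{corollary}\label{smooth}
Let $X$ be a smooth proper surface over $k$, and let $\pi:X\to S$ be any morphism with $\pi_*\cO_X=\cO_S$. Then $J$ has a N\'eron model $\mathcal J$. The Artin--Tate conjecture holds for $X$ if and only if $\Sha(J)$ is finite, $\ord_{s=1}L(J,s)=\rank J(F)$, and
\[L^*(J,1)=[\Sha(J)]\cdot\Delta_{\mathrm{NT}}(J(F))\cdot c(J)\cdot q^{\chi(S,\Lie\mathcal J)}.\]
If $\Br(X)$ is finite, then $[\Br(X)]\,\alpha^2\delta^2=[\Sha(J)]\prod_v\delta'_v\delta_v$.
\end{corollary}

The terms of this formula are recalled in \S\ref{smoothsec}. We do not prove that $\Sha(A)$ is finite, and we do not treat generic fibers that are geometrically reducible or non-reduced.

\subsection{History}
For $X$ smooth over $k$ and $C$ smooth, the equivalence is Conjecture (d) of Artin and Tate \cite{Ta}. It follows from the theorems of Tate, Milne, Artin--Grothendieck and Kato--Trihan \cite{Ta,Mi75,Gr,KT}. Direct proofs come from the work of Gordon and Liu--Lorenzini--Raynaud \cite{LLR}, completed by Geisser's formula \cite{Ge}, and from Lichtenbaum--Ramachandran--Suzuki \cite{LRS}. Regular arithmetic surfaces are treated by Flach--Siebel \cite{FS} and Lichtenbaum--Ramachandran \cite{LR}. These comparisons assume that $X$ is regular and $C$ is smooth. The class number formula for singular schemes of dimension one is due to Jordan--Poonen \cite{JP}.

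Our form of the Birch--Swinnerton-Dyer conjecture is Bloch's Tamagawa number formulation \cite{Bl}, with a regulator inserted so that the rational points need not be discrete in the adelic points. Over function fields, Geisser--Suzuki \cite{GS} treat $1$-motives and Rosengarten \cite{Ro2} treats affine groups. Over perfect fields, Theorem~\ref{dual} is a form of the known duality between the Picard and Albanese $1$-motives of a curve; see \cite{BVS}. The new case is that of an imperfect field, where unipotent groups can have non-trivial extensions by $\Gm$.

\subsection{Our approach}
The proof of Theorem~\ref{main} uses no N\'eron models. We evaluate the Birch--Swinnerton-Dyer formula on the open subgroup of $J(\A)$ given by line bundles on $X$ itself, whose volume can be computed for any $X$ (Lemma~\ref{volume}). The proof of Theorem~\ref{dual} adapts the symmetric power argument of geometric class field theory and the norm symbols of Deligne \cite{De}. The additional point is the irreducibility of certain norm hypersurfaces. The count proving Theorem~\ref{order} follows the pattern of Milne, Gonz\'alez-Avil\'es and Geisser; see \cite{Ge}.

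\subsection*{Notations}
We write $[M]$ for the order of $M$, and $M^*=\Hom(M,\Q/\Z)$. The adele ring of $F$ is $\A$, and $F_s$ is a separable closure. At a finite place $v$ we have $\cO_v\subset F_v$, the residue field $k_v$ of order $q_v$, the geometric Frobenius $\varphi_v$ and the fiber $X_v$. A star on a function denotes its leading Laurent coefficient in $s$. We fix a resolution of singularities $\wt X\to X$; its generic fiber is the normalization $\wt C$ of $C$. The divisor of a function on $X$ or $C$ is the push-forward of its divisor on $\wt X$ or $\wt C$.

Algebraic groups denoted by $G$ are smooth, connected and commutative. Put $E^0(G)=\Hom(G,\Gm)$ and $E^1(G)=\Ext^1(G,\Gm)$. By Chevalley's theorem, every $G$ is built from the \emph{standard sequences}
\begin{align}
&0\to T\to H\to A\to0,\label{s1}\\
&0\to H\to G\to W\to0&&\text{in characteristic $p$},\label{s2}\\
&0\to V\to G\to H\to0&&\text{in characteristic $0$}.\label{s3}
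\end{align}
Here $T$ is a torus, $W$ is unipotent, $V$ is a vector group, and $H=p^nG$ with $n\gg0$ in \eqref{s2}. The Abelian variety $A$ is the \emph{Abelian part} of $G$. For $G$ over $k_v$ and $\ell\nmid q_v$, put $L_v(G,t)=\det(1-t\varphi_v\mid V_\ell(G)(-1))$. Checking on tori, unipotent groups and Abelian varieties gives
\begin{equation}\label{points}
L_v(G,q_v^{-1})=[G(k_v)]/[\Lie G].
\end{equation}

\subsection{Discriminants}
A \emph{measured group} is a compactly generated locally compact Abelian group $M$ with a Haar measure. Finitely generated groups have the counting measure unless we specify another. Put $M^\vee=\Hom_{\mathrm{cont}}(M,\R)$, and let $M_\R$ be its dual space. If $M=M_c\times\R^a\times\Z^b$ with $M_c$ compact, then $M_\R=\R^{a+b}$. We give the unit cube the mass of $M_c\times[0,1]^a\times\{0\}$. We give $M^\vee$ the measure for which dual bases have reciprocal volumes. The zero space may have any positive mass.

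A continuous pairing $\psi:M\times N\to\R$ is \emph{non-degenerate} if it induces $M_\R\cong N^\vee$. In that case, for bases $(m_i)$ of $M_\R$ and $(n_j)$ of $N_\R$, put
\[\Delta(M,N)=\frac{|\det\psi(m_i,n_j)|}{\vol(m_i)\cdot\vol(n_j)}.\]
For counting measures, this is the usual determinant divided by the orders of the two torsion subgroups.

Let $0\to M_1\to\cdots\to M_r\to0$ and $0\leftarrow N_1\leftarrow\cdots\leftarrow N_r\leftarrow0$ be exact, with compatible measures and with non-degenerate pairings for which the arrows are adjoint up to sign. The functor $M\mapsto M_\R$ is exact and preserves compatibility of measures, so
\begin{equation}\label{mult}
\prod_i\Delta(M_i,N_i)^{(-1)^i}=1.
\end{equation}
In particular, passing to an open subgroup of index $m$, or dividing by a subgroup of order $m$, multiplies $\Delta$ by $m$. Non-degeneracy can be checked with the five lemma.

\subsection{The Artin--Tate conjecture}\label{ATsec}
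For a line bundle $L$ and a zero-cycle $z=\sum n_xx$ on $C$, consider the line
\[\langle L,z\rangle=\bigotimes_x\Nm_{F(x)/F}(L|_x)^{\otimes n_x}.\]
A generator $s$ of $L$ near $z$ gives a generator $\langle s,z\rangle$. If $\deg z=0$, then scalar automorphisms of $L$ act trivially on this line. The construction works in families, so the pairs $(L,\tau)$ with $\tau$ a generator of $\langle L,z\rangle$ define an extension $\theta(z)$ of $\bP$ by $\Gm$. For $f\in F(C)^\times$, put
\begin{equation}\label{tau}
\tau_f(L)=f(\dv s)^{-1}\langle s,\dv f\rangle,
\end{equation}
where the rational section $s$ generates $L$ at the non-regular points of $C$ and at the zeros and poles of $f$. By Weil reciprocity on $\wt C$, this does not depend on $s$. It is a splitting of $\theta(\dv f)$ (Lemma~\ref{symbol}), and hence a character of $\bP$ if $f\in U(C)$. The same definitions apply over $F_s$ and $F_v$.

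A one-cycle $z$ on $X$ is the sum of the closure of a zero-cycle $z_0$ on $C$ and of vertical cycles $z_v\in Z_1(X_v)$. For $\cL\in\Pic(X_{\cO_v})$, put $\cL\cdot z_v=\deg_{k_v}(\cL|_{z_v})\log q_v$. Let $\|\ \|_v$ be the norm on $\langle\cL,z_0\rangle$ with $\|\langle s,z_0\rangle\|_v=1$ whenever $s$ generates $\cL$ near the closure of $z_0$.

An \emph{arithmetic cycle} is a pair $(z,g)$ with $\deg z_0=0$. Here $g=(g_v)_{v\mid\infty}$, where $g_v$ is a continuous real-valued homomorphism on the group of pairs $(L,\tau)$, $L\in\Pic(C_v)$, $0\ne\tau\in\langle L,z_0\rangle$, that extends $\log|\ |_v$ on $F_v^\times$. (For smooth $C$, this amounts to a harmonic Green function for $z_0$.) Each $f\in F(C)^\times$ gives the arithmetic cycle $(\dv f,\log|\tau/\tau_f(L)|_v)$. Let $\hU(X)$ and $\hCH(X)$ be the kernel and cokernel of this map from $F(C)^\times$ to arithmetic cycles.

Put $P_\infty=\prod_{v\mid\infty}\Pic(C_v)$. There is an exact sequence
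\[0\to\hU(X)\to U(X)\to P_\infty^\vee\to\hCH(X)\to\CH_1(X)^0\to0,\]
where $U(X)$ consists of the functions with zero divisor on $X$, and $\CH_1(X)^0$ of the classes of degree zero on $C$. The image of $U(X)$ is discrete (\S\ref{dualsec}). For a number field, the Lie algebra $H^1(X,\cO_X)_\R$ of $P_\infty$ is measured. This gives measures on $P_\infty$, on $P_\infty^\vee$ and on $\hCH(X)$, and we put $\varepsilon=1$. For a function field, $\hU(X)=U(X)$ and $\hCH(X)=\CH_1(X)^0$, and we put $\varepsilon=q^{\chi(X,\cO_X)-\chi(S,\cO_S)}$.

Finally, put
\[\Ob(X)=\coker\Big(\Pic(C)\to\bigoplus_{v\nmid\infty}\coker\big(\Pic(X_{\cO_v})\to\Pic(C_v)\big)\Big).\]
This group vanishes if $X$ is regular. We pair $\Pic(X)/\Pic(S)$ with $\hCH(X)$, and $\Ob(X)$ with $\hU(X)$, by
\begin{align}
L\cdot(z,g)&=\sum_{v\nmid\infty}\big(L\cdot z_v-\log\|\tau\|_v\big)-\sum_{v\mid\infty}g_v(L,\tau),\label{p0}\\
(L_v)\cdot f&=\sum_{v\nmid\infty}\log|\tau_f(L_v)|_v,\label{p1}
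\end{align}
where $\tau$ is any generator of $\langle L,z_0\rangle$ over $F$. These pairings are well defined by the product formula and Lemma~\ref{symbol}.

\begin{conjecture}[Artin--Tate for $X$]\label{AT}
The group $\Br_0(C)$ is finite, and \eqref{p0} and \eqref{p1} are non-degenerate pairings of measured groups. The function $\zeta(X,s)/\zeta(S,s)$ has order $\rank U(X)-\rank\CH_1(X)^0$ at $s=1$, and
\begin{equation}\label{ATeq}
\frac{\zeta^*(X,1)}{\zeta^*(S,1)}=\pm\frac{\varepsilon}{\delta^\vee\cdot[\Br_0(C)]}\cdot\frac{\Delta(\Ob(X),\hU(X))}{\Delta(\Pic(X)/\Pic(S),\hCH(X))}.
\end{equation}
\end{conjecture}

\begin{remark}\label{classical}
Over $k$, the pairing \eqref{p0} is $\log q$ times the intersection pairing. Suppose that $X$ is smooth over $k$. Applying \eqref{mult} to $\Pic(S)\subset\Pic(X)$ and using the class number formula for $S$ turns \eqref{ATeq} into
\[\zeta^*(X,1)=\pm\frac{q^{\chi(X,\cO_X)}}{(q-1)^2\cdot[\Br(X)]\cdot\Delta(\Pic(X),\Pic(X))}.\]
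So Conjecture~\ref{AT} is then the usual conjecture; see \cite[\S4.2]{LRS}.
\end{remark}

\subsection{The Birch--Swinnerton-Dyer conjecture}\label{BSDsec}
Let $G$ be defined over $F$. Let $\Sigma$ be a non-empty finite set of places, containing the infinite ones, outside which $G$ and its standard sequences spread out. Write $\cG$ for the model of $G$, and $\Sigma_f$ for the set of finite places in $\Sigma$. Put
\[L_\Sigma(G,s)=\prod_{v\notin\Sigma}L_v(\cG_v,q_v^{-s})^{-1}=L_\Sigma(T,s)\,L_\Sigma(A,s).\]
Choose Haar measures $\mu_v$ on $\Lie G\otimes F_v$ that give $\Lie\cG\otimes\cO_v$ mass one for $v\notin\Sigma$, and whose product gives $\Lie G\otimes(\A/F)$ mass one. They induce measures $\mu_v$ on $G(F_v)$. We give $G(\A)$ the product of the $\mu_v$ for $v\in\Sigma$ and, for $v\notin\Sigma$, of the measures giving $\cG(\cO_v)$ mass one.

Let $K\subset G(\A)$ be the product of a compact open subgroup of the finite adelic points and an open subgroup of $\prod_{v\mid\infty}G(F_v)$. Put
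\[G(F)_K=G(F)\cap K,\qquad\Cl_K(G)=G(\A)/(G(F)+K).\]
Let $\hE^0_K(G)$ be the group of $\chi\in E^0(G)$ with $|\chi|=1$ on $K$. Let $\hE^1_K(G)$ be the group of classes of pairs $(\wt G,h)$, where $\wt G$ is an extension of $G$ by $\Gm$ and $h$ is a continuous homomorphism from the preimage of $K$ in $\wt G(\A)$ to $\R$ that extends $\log|\ |$ on $\A^\times$. We have an exact sequence
\[0\to\hE^0_K(G)\to E^0(G)\to K^\vee\to\hE^1_K(G)\to E^1(G)\to0 .\]
The image of $E^0(G)$ is discrete. Indeed, $K^\vee=0$ for a function field. For a number field, a basis of $E^0(G)$ gives a smooth surjection $G\to\Gm^r$, so $E^0(G)\otimes\R$ injects into $K^\vee$. Thus $\hE^1_K(G)$ inherits a measure from $K^\vee$.

We pair $\Cl_K(G)$ with $\hE_K^0(G)$ by $\log|\chi(x)|$. We pair $\gamma\in G(F)_K$ with $(\wt G,h)$ by $h(\wt\gamma)$, where $\wt\gamma\in\wt G(F)$ is any lift.

\begin{conjecture}[Birch--Swinnerton-Dyer for $G$]\label{BSD}
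The group $\Sha(G)$ is finite, and these two pairings are non-degenerate pairings of measured groups. The function $L_\Sigma(G,s)$ has order $\rank E^1(G)-\rank E^0(G)$ at $s=1$, and
\begin{equation}\label{BSDeq}
L^*_\Sigma(G,1)=\pm[\Sha(G)]\cdot\frac{\Delta(G(F)_K,\hE^1_K(G))}{\Delta(\Cl_K(G),\hE^0_K(G))}.
\end{equation}
\end{conjecture}

This is independent of $\Sigma$ by \eqref{points}. It is also independent of $K$. Shrinking $K$ by an index $m$ multiplies the quotient by $m$ through the change in $G(F)_K$ and $\Cl_K(G)$, and divides it by $m$ through the change in the measure on $K^\vee$.

For an Abelian variety, take $K=G(\A)$. Then $h(\wt\gamma)$ is the N\'eron--Tate pairing up to sign \cite{Bl}, and we recover the conjecture of \cite{Ta}, with the leading coefficient taken in absolute value. For affine $G$, the group $E^1(G)$ is finite and the pairings are non-degenerate \cite{Oe,Ro2}. By the definition of the Tamagawa number, \eqref{BSDeq} then says that this number is $[E^1(G)]/[\Sha(G)]$. This is a theorem of Ono and Oesterl\'e for tori \cite{Oe}, and of Rosengarten in general \cite[Theorem~1.1]{Ro2}. \emph{So Conjecture~\ref{BSD} holds for affine groups.}

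\section{Preparations}

\subsection{Elementary properties of the symbols}

\begin{lemma}\label{symbol}
Let $f\in F(C)^\times$.
\begin{enumerate}[label=(\roman*)]
\item The map $\tau_f$ is a splitting of $\theta(\dv f)$ as an extension of group schemes.
\item For $\cL\in\Pic(X_{\cO_v})$, one has $\log\|\tau_f(\cL)\|_v=\cL\cdot(\dv f)_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Formula \eqref{tau} is multiplicative in $L$ and $f$, so it suffices to show that it defines a morphism. By transitivity of norms, we may pull back to $\wt C$. If $f$ is constant, then $\tau_f(L)=f^{-\deg L}$.

Otherwise $f:\wt C\to\mathbb P^1$ is finite and flat. The norm of a family of line bundles of degree $d$ is $\cO(d)$ twisted by a line bundle from the base. Hence $\langle L,\dv f\rangle=\cO(d)|_0\otimes\cO(d)|_\infty^{-1}$ has a standard generator. If $\Nm(s)=c\prod(t-a_i)^{n_i}$, then $\langle s,\dv f\rangle$ is $\prod(-a_i)^{n_i}=(-1)^df(\dv s)$ times this generator. So $\tau_f$ is $(-1)^d$ times the standard generator.

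(ii) Since $X_{\cO_v}$ is projective, we can choose $s$ in \eqref{tau} to generate $\cL$ near the closures of the finitely many points in question. On the regular surface $\wt X_{\cO_v}$, split $\dv s=D_h+D_v$ and $\dv f=E_h+E_v$ into horizontal and vertical parts. Scale intersection numbers by $\log q_v$. We have $D_v\cdot\dv f=0$ and $(\dv s)\cdot E_h=0$. Therefore
\[\log\|\tau_f(\cL)\|_v=-\log|f(\dv s)|_v=D_h\cdot\dv f=(\dv s)\cdot E_v.\]
The projection formula finishes the proof.
\end{proof}

\subsection{Duality for the Picard scheme}\label{dualsec}

\begin{proof}[Proof of Theorem~\ref{dual}]
The two isomorphisms follow from these claims:
\begin{enumerate}[label=(\alph*)]
\item every splitting $\sigma$ of $\theta(z)$ is $\tau_f$ for a unique $f$ with $\dv f=z$;
\item every extension of $\bP$ by $\Gm$ is isomorphic to some $\theta(z)$.
\end{enumerate}
It suffices to prove them over $F_s$. Claim (a) descends by uniqueness. For (b), a descent datum on $\theta(z)$ is, by (a), a Galois cocycle in $F_s(C)^\times$. Hilbert's Theorem~90 lets us change $z$ by a principal divisor so that both $z$ and the isomorphism descend. So assume $F=F_s$.

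Let $Z\subset C$ be a non-empty finite reduced subscheme with smooth complement $C^\circ$. For $n\gg0$, let $D\to\Pic^n_{C/F}$ be the projective bundle of effective Cartier divisors of degree $n$. Let $s$ be the universal section of the universal line bundle on $C\times D$. For $x\in Z$, let $D_x$ be the zero divisor of the norm $\langle s,x\rangle$. The complement of the $D_x$ is $\operatorname{Sym}^nC^\circ$. Since $n$ is large, evaluation of sections on $Z$ is surjective. So the $D_x$ have distinct supports, and $D_x$ has degree $d=[F(x):F]$ on the fibers of $D$.

\emph{Each $D_x$ is a prime divisor.} This is clear if $d=1$. Otherwise, the hypothesis $[F:F^p]\le p$ gives $F(x)=F(w)$, with $d$ a power of $p$ and $w^d\in F$. Locally on $\Pic^n_{C/F}$, there are fiber coordinates $t_i$ in which $D_x$ has the equation
\[(t_0+wt_1+\dots+w^{d-1}t_{d-1})^d=0.\]
Thus $D_x$ is flat over $\Pic^n_{C/F}$. The function field of $\Pic^n_{C/F}$ is separable over $F$, so it does not contain $w^{d/p}$. Hence no smaller power of this linear form is defined over it. The generic fiber of $D_x$ is therefore integral, and so is $D_x$.

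For (a), take $Z$ to contain the support of $z$. Let $1_x$ be the canonical section of $\cO(x)$. Define a unit $f$ on $C^\circ$ by
\[f(x)=\langle1_x,z\rangle/\sigma(\cO(x)).\]
By \eqref{tau}, this is the only possible $f$. By multiplicativity, the rational functions $\langle s,z\rangle/\sigma$ and $\langle s,\dv f\rangle/\tau_f$ on $D$ both take the value $\prod f(x_i)$ at $x_1+\dots+x_n$, for $x_i\in C^\circ(F)$. These points are dense, so the functions agree. Their orders along the $D_x$ give $z=\dv f$. Now $\sigma$ and $\tau_f$ agree on all the $\cO(x)$, which generate a dense subgroup of $\bP$. This proves (a).

For (b), let $e$ be an extension. After enlarging $Z$, the map $C^\circ\to\bP$, $x\mapsto\cO(x)$, lifts to $e$. Summing the lifts gives a trivialization $\rho$ of the pullback of the $\Gm$-torsor $e$ to $\operatorname{Sym}^nC^\circ$. As $D$ is smooth and the $D_x$ are prime, the divisor of $\rho$ on $D$ is $\sum n_xD_x$ with $n_x\in\Z$. Put $z=\sum n_xx$. Restriction to a fiber of $D$ gives $\deg z=0$.

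The section $\rho/\langle s,z\rangle$ trivializes the pullback of the torsor $e-\theta(z)$ on all of $D$, so it descends to $\Pic^n_{C/F}$. Translating, we get a section of $e-\theta(z)$ over $J$, which we may take to preserve the origins. By Rosenlicht's lemma, a unit on $J\times J$ that equals $1$ on both axes is $1$. So this section is a homomorphism. It extends to $\bP\cong J\times\Z$, which proves (b).

If $C$ is regular, so is $C_{F_s}$. Over $F_s$ we then get $E^0(J)=0$ and $E^1(J)=A_0(C_{F_s})=J(F_s)$. Extensions of $J$ thus have no automorphisms, and Galois descent gives $E^1(J)=J(F)$ over $F$.
\end{proof}

Applying $\Ext^\bullet(-,\Gm)$ to $0\to J\to\bP\to\Z\to0$, we obtain
\begin{equation}\label{dualseq}
E^0(J)=U(C)/F^\times,\qquad0\to A_0(C)\to E^1(J)\to\Br(F).
\end{equation}
The last map sends $e$ to $\pm\partial_e[\Pic^1_{C/F}]$, where $\partial_e:H^1(F,J)\to\Br(F)$ is the connecting map of $e$. In particular, $U(X)/\cO(S)^\times$ embeds in $E^0(J)$. Together with Dirichlet's theorem and the discreteness of $E^0(J)$ shown in \S\ref{BSDsec}, this proves that $U(X)$ has discrete image in $P_\infty^\vee$.

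\subsection{A local volume}
Fix a finite place $v$. For an irreducible component $\Gamma$ of $X_v$, let $q_\Gamma$ be the order of the constant field of its normalization. Put $P_1(X_v,t)=L_v(\Pic^0_{X_v/k_v},t)$. As $X_v$ is geometrically connected, the trace formula and the Kummer sequence give
\begin{equation}\label{fiber}
\zeta(X_v,s)=\frac{P_1(X_v,q_v^{-s})}{(1-q_v^{-s})\prod_\Gamma(1-q_\Gamma^{1-s})}.
\end{equation}
Let $\Pi_v=\Pic(X_{\cO_v})$, let $\Pi_v^0$ be the subgroup of classes of degree zero on every $\Gamma$, and put $N_v=\Pi_v/\Pi_v^0$. The group $\Pi_v$ surjects onto $\Pic(X_v)$, and hence onto the Picard group of the normalization of $(X_v)_{\mathrm{red}}$. A smooth projective curve has a divisor of degree one over its finite constant field. So
\begin{equation}\label{Nv}
\Delta(N_v,Z_1(X_v))=\prod_\Gamma\log q_\Gamma .
\end{equation}
Let $\mu_v$ be a Haar measure on $\Lie J\otimes F_v=H^1(C_v,\cO)$. Let $\nu_v$ be the measure of the image of $H^1(X_{\cO_v},\cO)$, multiplied by the order of the torsion subgroup of that module.

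\begin{lemma}\label{volume}
The group $\Pi_v^0$ is a compact $F_v$-analytic group. The map $\Pi_v^0\to J(F_v)$ has open image $K_v$ and a kernel of finite order $t_v$, and
\[t_v\cdot\mu_v(K_v)=\nu_v\cdot P_1(X_v,q_v^{-1}).\]
\end{lemma}

\begin{proof}
We use Raynaud's rigidified Picard functor \cite[8.1/6, 8.3/3, 8.4/2]{BLR}. There is a subscheme $Y\subset X_{\cO_v}$, finite and flat over $\cO_v$, such that restriction of global functions to $Y$ is injective after every base change. Line bundles trivialized on $Y$ are then represented by a smooth group algebraic space $\mathcal R$ over $\cO_v$. We have exact sequences
\begin{gather*}
0\to\cO_v^\times\to\cO(Y)^\times\to\mathcal R(\cO_v)\to\Pi_v\to0,\\
0\to\cO_v\to\cO(Y)\to\Lie\mathcal R\to H^1(X_{\cO_v},\cO)\to0 .
\end{gather*}
There are similar sequences on the special fiber, beginning with $\cO(X_v)^\times$ and $\cO(X_v)$.

Let $\cG$ be any smooth group algebraic space over $\cO_v$, separated or not. The preimage in $\cG(\cO_v)$ of a finite subgroup $\Phi\subset\cG(k_v)$ is a union of $[\Phi]$ residue discs. It is a compact analytic group that maps to $\cG(F_v)$ by a local isomorphism. Its measure is $[\Phi]/[\Lie\cG\otimes k_v]$ times that of $\Lie\cG$.

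Apply this to $\Gm$, to $\Res_{Y/\cO_v}\Gm$, and to $\mathcal R$ with $\Phi$ the preimage of $\Pic^0(X_v)$. The resulting quotient is $\Pi_v^0$. It is compact and locally isomorphic to $J(F_v)$, which proves the qualitative assertions. Taking alternating products of measures in the four sequences gives
\[\frac{t_v\,\mu_v(K_v)}{\nu_v}=\frac{[\Pic^0(X_v)]}{[H^1(X_v,\cO)]}\cdot\frac{[\cO(X_v)]}{[\cO(X_v)^\times]}\cdot(1-q_v^{-1}).\]
The last two factors cancel, since $\cO(X_v)$ is local with residue field $k_v$. Now use \eqref{points}.
\end{proof}

\subsection{Cohomology of adele classes}
This subsection and the next contain auxiliary results on commutative groups. For semi-Abelian varieties and for affine groups, compare \cite{Bl,HS,GS} and \cite{Oe,Ro2}. We include proofs because $J$ need not be of either type.

Put $\cC^i(G)=H^i(F,G(\A\otimes F_s)/G(F_s))$. By Lang's theorem and smoothness, $G\mapsto G(\A\otimes F_s)$ is exact, and its cohomology in degree $i>0$ is $\bigoplus_vH^i(F_v,G)$. So the $\cC^i$ have long exact sequences. There is an exact sequence
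\[0\to G(\A)/G(F)\to\cC^0(G)\to\Sha(G)\to0,\]
and $\Cok(G)=\coker(H^1(F,G)\to\bigoplus_vH^1(F_v,G))$ is a subgroup of $\cC^1(G)$. Class field theory gives $\cC^2(\Gm)=\Q/\Z$. The connecting maps $\partial_e$ therefore define
\[a_G:\cC^1(G)\to E^1(G)^*.\]
We use the following known results.
\begin{enumerate}[label=(D\arabic*)]
\item If $G$ is a torus or is unipotent, then $a_G$ is an isomorphism of finite groups. For tori this is \cite[I.4.7]{ADT}. For unipotent groups $H^2$ vanishes, and this is part of the Poitou--Tate sequence of \cite[\S1.2]{Ro1}; see \cite[\S1]{Ro2}.
\item For an Abelian variety $B$, the group $\Cok(B)^*$ is naturally the pro-Selmer group of $B^t$. This is an extension of the Tate module $T\Sha(B^t)$ by the profinite completion of $E^1(B)=B^t(F)$ \cite{GT1}. If $\Sha(B)$ is finite, then $H^2(F,B)$ injects into $\prod_vH^2(F_v,B)$, so $\cC^1(B)=\Cok(B)$ and $a_B$ is injective \cite[I.6.26]{ADT}, \cite{GT1,GT2}.
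\item Let $W$ be unipotent in characteristic $p$, and let $\widehat W=\mathcal Hom(W,\Gm)$. The fppf sheaf $\mathcal Ext^1(W,\Gm)$ vanishes, and the pairing $H^2(F_v,\widehat W)\times W(F_v)\to\Br(F_v)$ has zero left kernel \cite[\S\S1.2, 2.2]{Ro1}.
\end{enumerate}
By (D1), the Mordell--Weil theorem and the standard sequences, $E^0(G)$ and $E^1(G)$ are always finitely generated.

\begin{proposition}\label{CT}
Assume that the Abelian part $A$ of $G$ has finite $\Sha(A)$. Then $a_G$ is injective. For a standard sequence $0\to G'\to G\to G''\to0$, the group $\Psi=\coker(E^1(G)\to E^1(G'))$ is finite, and
\[\coker(\cC^0(G)\to\cC^0(G''))\cong\Psi^*.\]
\end{proposition}

\begin{proof}
We treat \eqref{s1} first and then \eqref{s2} or \eqref{s3}. So we may assume that $a_{G'}$ and $a_{G''}$ are injective. The case \eqref{s3} is immediate from $\cC^1(V)=E^1(V)=0$. In the other two cases $\Psi$ is finite: in \eqref{s1} by (D1), and in \eqref{s2} because it is killed by $p^n$.

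Let $\mathcal I$ be the image of $\cC^0(G'')\to\cC^1(G')$. It embeds in $\Psi^*$ through $a_{G'}$. It suffices to prove that \emph{every $e\in E^1(G')$ that kills $\mathcal I$ extends to $G$}. Indeed, then $\mathcal I\cong\Psi^*$. An element of $\ker a_G$ comes from some $x\in\cC^1(G')$ with $a_{G'}(x)\in\Psi^*$. So $x\in\mathcal I$, and the element is zero.

\emph{Step 1: $e$ extends over a finite separable extension $F_1/F$.} In \eqref{s1}, take $F_1$ to split $T$. In \eqref{s2}, the group $E^1(H_{\bar F})$ is a quotient of $A^t(\bar F)$, hence divisible. So $e$ extends over $\bar F$. Fix a place $v$. The obstruction in $\Ext^2_{F_v}(W,\Gm)$ to extending $e$ vanishes fppf locally, so by (D3) it lies in $H^2(F_v,\widehat W)$. It pairs trivially with $W(F_v)$ because $e$ kills $\mathcal I$. Hence $e$ extends over $F_v$. As $F_v/F$ is separable, the extension spreads out over a smooth $F$-algebra. Specialize it at a separable closed point.

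\emph{Step 2: descent.} Let $R=\Res_{F_1/F}G''_{F_1}$. The trace $R\to G''$ has smooth connected kernel $R_0$. Put $G_1=G\times_{G''}R$. Under the adjunction
\[\Ext^2_F(R,\Gm)=\Ext^2_{F_1}(G'',\Gm),\]
pullback by the trace is restriction to $F_1$. So $e$ extends to some $e_1\in E^1(G_1)$. The sequence $0\to G'\times R_0\to G_1\to G''\to0$ shows that $e_0=e_1|_{R_0}$ kills the image of $\cC^0(G'')$ in $\cC^1(R_0)$. This image is the kernel of $\cC^1(R_0)\to\cC^1(R)$.

It follows that $e_0$ extends to $R$. In \eqref{s2} this is (D1). In \eqref{s1}, (D2) shows that $e_0$ comes from an element of the pro-Selmer group of $R^t$. Since $R^t$ is isogenous to $A^t\times R_0^t$ and $\Sha(A^t)$ is finite, $T\Sha(R^t)\to T\Sha(R_0^t)$ is injective. So that element lies in the completion of $R^t(F)$. The cokernel of $R^t(F)\to R_0^t(F)$ is finite, so $e_0$ comes from $R^t(F)$ itself.

Subtract from $e_1$ the pullback of an extension of $e_0$ to $R$. The result still restricts to $e$ on $G'$, and it is trivial on $R_0$. It therefore descends to $G_1/R_0=G$.
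\end{proof}

\subsection{Passing to the Abelian part}

\begin{proposition}\label{abelian}
Let $A$ be the Abelian part of $G$. Then $\Sha(G)$ is finite if and only if $\Sha(A)$ is. In that case the pairings in Conjecture~\ref{BSD} are non-degenerate. If also $L(A,s)$ continues meromorphically to $s=1$, the assertions on orders for $G$ and $A$ are equivalent and $Q(G)=Q(A)$.
\end{proposition}

\begin{proof}
Suppose that $\Sha(G)$ is finite. Then $\Sha(H)$ has finite exponent: in \eqref{s2} multiplication by $p^n$ on $H$ factors through $G$, and in \eqref{s3} the two groups agree. The cokernel of $\cC^0(H)\to\cC^0(A)$ embeds in the finite group $\cC^1(T)$. So $\Sha(A)$ has finite exponent, and it is finite by the finiteness of Selmer groups.

Now suppose that $\Sha(A)$ is finite. Let $\cC_K$ be the cokernel of $K\to\cC^0(G)$. It is an extension of $\Sha(G)$ by $\Cl_K(G)$, and it pairs with $\hE^0_K(G)$ through $\cC^0(\Gm)=\A^\times/F^\times$. Up to sign, the right side of \eqref{BSDeq} is $\Delta(G(F)_K,\hE^1_K)/\Delta(\cC_K,\hE^0_K)$.

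Take a standard sequence. Put $K'=K\cap G'(\A)$, and let $K''$ be the image of $K$. For large $\Sigma$, the measures on $0\to K'\to K\to K''\to0$ are compatible, by Lang's theorem and Fubini's theorem. The snake lemma and Proposition~\ref{CT} give the first exact sequence below. The second follows from the definitions and the exactness of $M\mapsto M^\vee$:
\begin{gather*}
0\to G'(F)_{K'}\to G(F)_K\to G''(F)_{K''}\to\cC_{K'}\to\cC_K\to\cC_{K''}\to\Psi^*\to0,\\
0\leftarrow\Psi\leftarrow\hE^1_{K'}\leftarrow\hE^1_K\leftarrow\hE^1_{K''}\leftarrow\hE^0_{K'}\leftarrow\hE^0_K\leftarrow\hE^0_{K''}\leftarrow0 .
\end{gather*}
We check that the connecting maps are adjoint up to sign; the other maps are adjoint by functoriality. A character $\chi\in\hE^0_{K'}$ goes to the pushout $\wt\chi:G\to\wt G''$, with $h=0$ on $\wt\chi(K)$. Let $\gamma\in G''(F)_{K''}$ have lifts $\kappa\in K$, $g\in G(F_s)$ and $\wt\gamma\in\wt G''(F)$. Its image in $\cC_{K'}$ is $\kappa-g$. The idele class $\chi(\kappa-g)$ is represented by $\wt\chi(\kappa)-\wt\gamma$, whose logarithmic norm is $-h(\wt\gamma)$.

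So finite generation, compact generation and non-degeneracy pass from $G'$ and $G''$ to $G$. In particular $\Sha(G)$, a torsion quotient of $\cC_K$, is finite. In \eqref{mult} the contributions of $\Psi$ and $\Psi^*$ cancel, so the right side of \eqref{BSDeq} is multiplicative. The $L$-function is multiplicative, and $\rank E^1-\rank E^0$ is additive. Since Conjecture~\ref{BSD} holds for $T$, $W$ and $V$, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{order}}

\subsection{Brauer groups of singular curves}
Let $I=\ker(\Br(F)\to\Br(C))$, and define $I_v$ likewise.

\begin{lemma}\label{brauer}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Every class in $\Br(C)$ vanishes on almost all $C_v$, and
\[\Br_0(C)=\Br_0(\wt C)=\ker\Big(\Br(\wt X)\to\prod_{v\mid\infty}\Br(\wt C_v)\Big).\]
\item The group $I_v$ is cyclic of order $\delta_v^\vee$.
\item Let $(b_v)\in\bigoplus_v\Br(F_v)$. If its image in $\bigoplus_v\Br(C_v)$ comes from $\Br(C)$, then $\delta^\vee\sum_v\operatorname{inv}_v(b_v)=0$. The converse holds if $\Br_0(C)$ is finite.
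\end{enumerate}
\end{lemma}

\begin{proof}
Evaluation at closed points shows that $\delta_v^\vee$ kills $I_v$. Together with the reciprocity law, it also gives the first half of (iii).

\emph{The regular case.} Assume $X=\wt X$. By Artin's theorem \cite[Th\'eor\`eme 3.1]{Gr}, $\Br(X_{\cO_v})=\Br(X_v)=0$, and the same holds over the henselization. Conversely, a class that vanishes on $C_v$ is unramified along $X_v$. So (i) follows from purity.

At an infinite place, (ii) is Witt's theorem. At a finite place it is the theorem of Roquette and Lichtenbaum \cite{Li}, of which we recall a proof that needs only regularity. Let $\Gamma$ be a component of $X_v$ with multiplicity $d$ and with $q_\Gamma=q_v^r$. Transversal curves through general closed points of $\Gamma$ show that $\delta_v^\vee$ divides $dr$. A class in $\Br(F_v)$ killed by $\delta_v^\vee$ is a cyclic algebra $(\chi,\varpi)$, with $\chi$ unramified, $dr\chi=0$, and $\varpi$ a uniformizer. Its residue along $\Gamma$ is $d\chi|_{k_v(\Gamma)}=0$. So its pullback lies in $\Br(X_{\cO_v})=0$.

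Consider the converse in (iii) for a number field. Here $\Sha(J)$ is finite \cite[\S4]{Gr}. By Saito and Colliot-Th\'el\`ene \cite{Sa,CT}, the sequence
\[\Pic(C)^\wedge\to\prod_v\Pic(C_v)^\wedge\to\Br(C)^*\]
is exact, where $\wedge$ denotes profinite completion and norms from $\mathbb C$ are divided out at the infinite places. By the local duality of Lichtenbaum \cite{Li} and Witt, its Pontryagin dual is the exact sequence $\Br(C)\to\bigoplus_v\Br(C_v)\to\Pic(C)^*$. This gives the assertion.

For a function field, we first show that the $\delta^\vee$-torsion of $H^3(S,\Gm)=\Q/\Z$ dies in $H^3(X,\Gm)$. Let $\ell^a$ be the exact power of a prime $\ell$ dividing $\delta^\vee$, with $\ell=p$ allowed. The $\ell^a$-torsion is generated by the image of $\eta\cup c_1(\mathfrak s)$, where $\eta$ generates $H^1(k,\Z_\ell)$ and $\mathfrak s$ is a divisor of degree one on $S$. Put $y=\eta\cup c_1(\pi^*\mathfrak s)$. The cup product
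\[H^2(X,\Z_\ell(1))\times H^3(X,\Z_\ell(1))\to\Z_\ell\]
is perfect modulo torsion, and it pairs $c_1(D)$ and $y$ to $D\cdot\pi^*\mathfrak s$ up to a unit \cite[\S\S1, 2, 6]{Mi86}. As $\Br(X)$ is finite, the first group is $\Pic(X)\otimes\Z_\ell$. Hence $y$ is divisible by $\ell^a$ modulo torsion. The map $H^3(X,\Z_\ell(1))\to H^3(X,\Gm)[\ell^a]$ factors through the torsion-free group $T_\ell H^3(X,\Gm)$, so it kills $y$.

Now view $b_v$ as a class over the henselian field $F_v^h$. Comparing the localization sequences for $S$ and $X$, we find $b\in\Br(C)$ with the same image as $(b_v)$ in $\bigoplus_vH^3_{X_v}(X,\Gm)$. By Artin's theorem, $\Br(C_{F_v^h})$ injects into $H^3_{X_v}(X,\Gm)$. So $b$ restricts to $b_v$ for every $v$.

\emph{The general case.} Let $Z\subset C$ be the conductor subscheme and $\wt Z$ its preimage in $\wt C$. Both are finite over $F$. The Mayer--Vietoris sequence for units and $\Pic(\wt Z)=0$ give an exact sequence
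\[0\to\Br(C)\to\Br(\wt C)\oplus\Br(Z)\to\Br(\wt Z),\]
and similarly over each $F_v$. The Hasse principle for $\Br(Z)$ and $\Br(\wt Z)$ gives (i). The degree of every closed point of $\wt C_v$ or $Z_v$ is divisible by $\delta_v^\vee$, which gives (ii). In (iii), for the same reason, the regular case and class field theory give classes on $\wt C$ and $Z$ with localizations $(b_v)$. They agree on $\wt Z$ by the Hasse principle, so they define the required class on $C$.
\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Theorem~\ref{order}]
We have $\Br(C_{F_s})=0$ \cite[Corollaire 5.8]{Gr} and $H^3(F,\Gm)=0$. So there are exact sequences
\begin{gather}
0\to\Pic(C)\to\bP(F)\to\Br(F)\to\Br(C)\to H^1(F,\bP)\to0,\label{HS}\\
0\to\Z/\delta'\to H^1(F,J)\to H^1(F,\bP)\to0,\label{period}
\end{gather}
where $1\in\Z/\delta'$ maps to $[\Pic^1_{C/F}]$. The same holds over $F_v$. Put $\alpha_v=[J(F_v):\Pic^0(C_v)]$. Then \eqref{HS} and Lemma~\ref{brauer}(ii) give
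\begin{equation}\label{indices}
[I]\,\delta'=\alpha\delta,\qquad\delta_v^\vee\delta_v'=\alpha_v\delta_v .
\end{equation}
Almost all $C_v$ have a smooth rational point, and then all the local invariants are $1$.

Let $m$ be the least common multiple of the $\delta_v^\vee$. By class field theory, the map $\lambda_0:\Br(F)/I\to\bigoplus_v\Br(F_v)/I_v$ has cokernel $\Q/\frac1m\Z$ and a kernel of order $\prod_v\delta_v^\vee/(m[I])$. Comparing \eqref{HS} with its local versions gives an exact sequence
\[0\to\ker\lambda_0\to\Br_0(C)\to\Sha(\bP)\to\Q/\tfrac1m\Z\to\coker\Big(\Br(C)\to\bigoplus_v\Br(C_v)\Big).\]
By Lemma~\ref{brauer}(iii), the kernel of the last map has order dividing $\delta^\vee/m$, with equality if $\Br_0(C)$ is finite. So $\Br_0(C)$ is finite exactly when $\Sha(\bP)$ is, and then
\begin{equation}\label{half1}
[\Br_0(C)]=[\Sha(\bP)]\cdot\frac{\prod_v\delta_v^\vee}{[I]\,\delta^\vee}.
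\end{equation}

Let $\lambda_1:\Z/\delta'\to\bigoplus_v\Z/\delta'_v$ be the diagonal map. From \eqref{period} we get an exact sequence
\[0\to\ker\lambda_1\to\Sha(J)\to\Sha(\bP)\to\coker\lambda_1\to\Cok(J).\]
This proves the assertion on finiteness. By \eqref{dualseq} and the Hasse principle for $\Br(F)$, the annihilator of $\bigoplus_v\Z/\delta_v'$ in $E^1(J)$ is exactly $A_0(C)$. So $\alpha^\vee$ is finite, and it is the order of the image of $\coker\lambda_1$ in $E^1(J)^*$. If $\Sha(J)$ is finite, then $\Cok(J)$ injects into $E^1(J)^*$ by Propositions~\ref{CT} and~\ref{abelian}. Hence
\begin{equation}\label{half2}
[\Sha(\bP)]=[\Sha(J)]\cdot\frac{\prod_v\delta'_v}{\delta'\,\alpha^\vee}.
\end{equation}
Equations \eqref{indices}--\eqref{half2} give \eqref{ordereq}.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Theorem~\ref{order} and Proposition~\ref{abelian}, we may assume that the three groups are finite, and it remains to compare $X$ with $J$.

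\subsection{Setup}
Choose $\Sigma$ as in \S\ref{BSDsec}, so large that the ring $\cO_\Sigma$ of $\Sigma$-integers is principal and that outside $\Sigma$ the morphism $\pi$ is projective with geometrically integral fibers. There we take $\cG=\Pic^0_{X/S}$, which is a smooth separated group scheme \cite[9.3/1]{BLR}. For $v\notin\Sigma$ we have $\Pi^0_v=\cG(\cO_v)$, $N_v=\Z$ and $t_v=\nu_v=\alpha_v=\delta_v=1$. Take
\[K=\prod_{v\nmid\infty}K_v\times\prod_{v\mid\infty}\Pic^0(C_v)\subset J(\A).\]
For a number field, choose the $\mu_v$ so that $\prod_{v\mid\infty}\mu_v$ is the measure on $H^1(X,\cO_X)_\R$. The normalization in \S\ref{BSDsec} then gives $\prod_v\nu_v=1$. For a function field, it gives $\prod_v\nu_v=q^{\chi(S,R^1\pi_*\cO_X)}=\varepsilon^{-1}$. So in both cases Lemma~\ref{volume} yields
\begin{equation}\label{globalvol}
\varepsilon\prod_{v\in\Sigma_f}t_v\,\mu_v(K_v)=\prod_{v\in\Sigma_f}P_1(X_v,q_v^{-1}).
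\end{equation}

Consider the complex, in degrees $0$ and $1$,
\[\Theta=\Big[\Pic(C)\times\prod_{v\nmid\infty}\Pi_v\to{\prod_{v\nmid\infty}}'\Pic(C_v)\Big],\qquad(L,(\cL_v))\mapsto(\cL_v\otimes L^{-1}),\]
where the product is restricted with respect to the images of the $\Pi_v$. By definition $H^1(\Theta)=\Ob(X)$. Formal gluing of line bundles and $\pi_*\cO_X=\cO_S$ give $H^0(\Theta)=\Pic(X)/\Pic(S)$. Let $\Theta_J$ be the subcomplex formed with $\Pic^0(C)$, $\Pi_v^0$ and $\Pic^0(C_v)$, and put $\Theta_d=\Theta/\Theta_J$.

Let $R$ be the complex, in homological degrees $1$ and $0$, that maps $F(C)^\times$ to the arithmetic cycles. Its homology groups are $\hU(X)$ and $\hCH(X)$. It has the subcomplex
\[R_d=\Big[F^\times\to\bigoplus_{v\nmid\infty}Z_1(X_v)\oplus\bigoplus_{v\mid\infty}\Hom(\delta_v\Z,\R)\Big],\]
where $\lambda_v\in\Hom(\delta_v\Z,\R)$ stands for $g_v(L,\tau)=\log|\tau|_v+\lambda_v(\deg L)$. Put $R_J=R/R_d$. We obtain exact sequences
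\begin{gather*}
0\to H^0(\Theta_J)\to H^0(\Theta)\to H^0(\Theta_d)\to H^1(\Theta_J)\to H^1(\Theta)\to H^1(\Theta_d)\to0,\\
0\leftarrow H_0(R_J)\leftarrow H_0(R)\leftarrow H_0(R_d)\leftarrow H_1(R_J)\leftarrow H_1(R)\leftarrow H_1(R_d)\leftarrow0 .
\end{gather*}
The groups $H_0$ carry compatible measures, induced by the sequences $0\to\Pic^0(C_v)\to\Pic(C_v)\to\delta_v\Z\to0$ for $v\mid\infty$.

Formulas \eqref{p0} and \eqref{p1} pair the corresponding terms. On $H^0(\Theta_d)\times H_0(R_d)$, the first formula reads $\sum_{v\nmid\infty}\cL_v\cdot z_v-\sum_{v\mid\infty}\lambda_v(\deg L)$. For $f\in U(C)$, Lemma~\ref{symbol}(ii) and the product formula give
\begin{equation}\label{adjoint}
\sum_{v\nmid\infty}\cL_v\cdot(\dv f)_v+\sum_{v\mid\infty}\log|\tau_f(L)|_v=\sum_{v\nmid\infty}\log|\tau_f(\cL_v\otimes L^{-1})|_v .
\end{equation}
For $f\in F^\times$, this says that the differentials of $\Theta_d$ and $R_d$ are adjoint. For $f$ representing a class in $H_1(R_J)$, it says that the two connecting maps are adjoint. The other maps are adjoint by construction.

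Write $\Delta_X$, $\Delta_J$, $\Delta_d$ for the quotient $\Delta(H^1,H_1)/\Delta(H^0,H_0)$ attached to $(\Theta,R)$, $(\Theta_J,R_J)$, $(\Theta_d,R_d)$. We show next that the last two pairs give non-degenerate pairings of measured groups. The same then holds for $(\Theta,R)$ by the five lemma, and \eqref{mult} gives $\Delta_X=\Delta_J\Delta_d$.

\subsection{The contribution of the degrees}
By the choice of $\Sigma$, the complexes $\Theta_d$ and $R_d$ are quasi-isomorphic to
\begin{gather*}
\Big[\delta\Z\oplus\bigoplus_{v\in\Sigma_f}N_v\to\bigoplus_{v\in\Sigma_f}\delta_v\Z\Big],\\
\Big[\cO_\Sigma^\times\to\bigoplus_{v\in\Sigma_f}Z_1(X_v)\oplus\bigoplus_{v\mid\infty}\Hom(\delta_v\Z,\R)\Big].
\end{gather*}
Apply $M\mapsto M_\R$ termwise. By \eqref{adjoint}, the pairings map the second complex to the dual of the first. The cone of this map has a subcomplex formed by the isomorphisms $Z_1(X_v)_\R\to N_v^\vee$, whose determinants are given by \eqref{Nv}. Up to signs, the quotient is
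\[0\to(\cO_\Sigma^\times)_\R\xrightarrow{(\log|\ |_v)}\bigoplus_{v\in\Sigma}\Hom(\delta_v\Z,\R)\xrightarrow{\ \mathrm{sum}\ }\Hom(\delta\Z,\R)\to0 .\]
This is exact by Dirichlet's theorem, so the pairings on homology are non-degenerate.

If $\delta$ and all $\delta_v$ were $1$, the determinant of the last complex would be the $\Sigma$-regulator divided by the number of roots of unity in $F$. By the class number formula this is $|\zeta_\Sigma^*(0)|$, where $\zeta_\Sigma(s)=\zeta(\Spec\cO_\Sigma,s)$. Accounting for the indices, we get
\begin{equation}\label{Dd}
\Delta_d=|\zeta_\Sigma^*(0)|\cdot\frac{\prod_v\delta_v}{\delta}\cdot\prod_{v\in\Sigma_f}\prod_{\Gamma\subset X_v}\frac1{\log q_\Gamma}.
\end{equation}

\subsection{The contribution of the Jacobian}
By \eqref{HS} and the Hasse principle for $\Br(F)$, a point of $J(F)$ that lies in every $\Pic^0(C_v)$ lies in $\Pic^0(C)$. It follows that $H^0(\Theta_J)$ surjects onto $J(F)_K$ with a kernel of order $\prod_vt_v$. It also follows that $H^1(\Theta_J)$ is a subgroup of $\Cl_K(J)$ of index $\prod_v\alpha_v/\alpha$.

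The degree zero term of $R_J$ consists of the zero-cycles $z_0$ of degree zero, together with functions $g_v$ defined over $\Pic^0(C_v)$ for $v\mid\infty$. At a finite place, there is a unique continuous homomorphism $h_v$ on the preimage of the compact group $K_v$ in $\theta(z_0)(F_v)$ that extends $\log|\ |_v$. Send $(z_0,g)$ to
\[\Big(\theta(z_0)|_J,\ \sum_{v\nmid\infty}h_v+\sum_{v\mid\infty}g_v\Big).\]
By Theorem~\ref{dual} and \eqref{dualseq}, this identifies $H_0(R_J)$ with a subgroup of $\hE^1_K(J)$ of index $\alpha^\vee$, while $f\mapsto\tau_f|_J$ identifies $H_1(R_J)$ with $\hE^0_K(J)$. The measure on $H_0(R_J)$ involves only the infinite places. It is $\prod_{v\in\Sigma_f}\mu_v(K_v)$ times the measure induced from $\hE^1_K(J)$.

The pairings of $H^1$ with $H_1$ agree by definition. For the pairings of $H^0$ with $H_0$, we claim that $h_v(\cL,\tau)=\log\|\tau\|_v$ for all $\cL\in\Pi_v^0$. The function $h_v$ vanishes on a compact open subgroup, so it has values in $\frac1n\Z\log q_v$ for some $n$. The difference of the two functions is therefore a homomorphism from $\Pi_v^0$ to an infinite cyclic group. It is zero, since $\Pi_v^0$ has a pro-$p_v$ subgroup of finite index, where $p_v$ is the characteristic of $k_v$. Hence \eqref{p0} is the negative of the pairing of \S\ref{BSDsec}.

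By Proposition~\ref{abelian}, both pairings are thus non-degenerate, and
\begin{equation}\label{DJ}
\Delta_J=\frac{\prod_v\alpha_v}{\alpha\,\alpha^\vee}\cdot\prod_{v\in\Sigma_f}t_v\,\mu_v(K_v)\cdot\frac{\Delta(\Cl_K(J),\hE^0_K(J))}{\Delta(J(F)_K,\hE^1_K(J))}.
\end{equation}

\subsection{Comparison}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{fiber}, we have
\[\frac{\zeta(X,s)}{\zeta(S,s)}\cdot L_\Sigma(J,s)=\Xi(s):=\zeta_\Sigma(s-1)\prod_{v\in\Sigma_f}\frac{P_1(X_v,q_v^{-s})}{\prod_{\Gamma\subset X_v}(1-q_\Gamma^{1-s})}.\]
The function $\Xi$ is meromorphic, so $\zeta(X,s)$ continues to $s=1$ exactly when $L_\Sigma(J,s)$ does. Forgetting the functions $g_v$ in $0\to R_d\to R\to R_J\to0$ and counting ranks gives the Tate--Shioda relation
\begin{multline*}
\big(\rank U(X)-\rank\CH_1(X)^0\big)+\big(\rank E^1(J)-\rank E^0(J)\big)\\
=\rank\cO_\Sigma^\times-\sum_{v\in\Sigma_f}\rank Z_1(X_v)=\ord_{s=1}\Xi(s).
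\end{multline*}
So the assertions on orders in Conjectures~\ref{AT} and~\ref{BSD} are equivalent.

Up to sign, the right side of \eqref{ATeq} is $\varepsilon\Delta_J\Delta_d/(\delta^\vee[\Br_0(C)])$. By \eqref{globalvol}, \eqref{Dd} and \eqref{DJ}, its product with the right side of \eqref{BSDeq} for $J$ is
\[\pm\,\Xi^*(1)\cdot\frac{[\Sha(J)]\cdot\prod_v\alpha_v\delta_v}{[\Br_0(C)]\cdot\alpha\,\alpha^\vee\cdot\delta\,\delta^\vee}.\]
The fraction equals $1$ by \eqref{indices} and Theorem~\ref{order}. The product of the two left sides is $\Xi^*(1)$. Therefore $Q(X)\,Q(J)=1$.
\end{proof}

\subsection{Smooth surfaces}\label{smoothsec}

\begin{proof}[Proof of Corollary~\ref{smooth}]
The field $F$ is algebraically closed in $F(C)$, and $[F:F^p]=p$. So $C$ is geometrically integral by Mac~Lane's theorem, and our results apply. As $C$ is regular, $\delta^\vee=\delta$ and $\delta_v^\vee=\delta_v$, and Theorem~\ref{dual} gives $\alpha^\vee=\alpha$. With Lemma~\ref{brauer}(i), formula \eqref{ordereq} becomes the stated formula for $[\Br(X)]$.

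By Raynaud's theorems \cite[9.5/1, 9.5/4]{BLR}, which apply to regular models of geometrically irreducible curves over bases with perfect residue fields, $J$ has a N\'eron model $\mathcal J$ of finite type. Put
\[L(J,s)=\prod_vL_v(\mathcal J_v^0,q_v^{-s})^{-1},\qquad c(J)=\prod_v[\mathcal J_v(k_v):\mathcal J_v^0(k_v)].\]
Let $\Delta_{\mathrm{NT}}(J(F))$ be the discriminant, for counting measures, of the height pairing of $J(F)$ with $E^1(J)=J(F)$. By the comparison preceding \eqref{DJ}, this pairing is, up to sign, $\log q$ times the intersection pairing of $\Q$-divisors orthogonal to all components of fibers, just as for smooth $C$.

Take $K=J(\A)=\prod_v\mathcal J(\cO_v)$ in Conjecture~\ref{BSD}. Then $J(F)_K=J(F)$, and $\Cl_K(J)$ and $E^0(J)$ vanish. By \eqref{points} and the Riemann--Roch theorem, the mass of $K$ is
\[c(J)\cdot q^{\chi(S,\Lie\mathcal J)}\prod_{v\in\Sigma}L_v(\mathcal J_v^0,q_v^{-1}).\]
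So \eqref{BSDeq} is the formula of the corollary up to sign. The sign is positive. Indeed, $J$ has no toric part because $E^0(J_{F_s})=0$. By Deligne's theorem, $L(J,s)$ then has no real zero or pole with $s>1$, except possibly a pole at $s=3/2$ coming from the constant part of $A$, and that pole has even order. The corollary now follows from Theorem~\ref{main} and Remark~\ref{classical}.
\end{proof}

\end{document}
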